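# Percolation-to-hopping crossover in dilute conductor-insulator composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the tunneling conductivity of a dilute conductor-insulator composite becomes independent of the microstructure, prefactor included, however large the ratio of the particle diameter $D$ to the tunneling length $\xi$. We compare a fractionally occupied cubic lattice with an equilibrium fluid of hard spheres at the same small volume fraction $\phi$. For all $D/\xi\ge1$, their exact conductivities satisfy $|\ln(\sigma_{\rm latt}/\sigma_{\rm cont})|\le C(D/\xi)\phi^{1/6}$, with an absolute constant $C$. The ratio therefore tends to one as $\phi\to0$. The hopping regime, previously located at $D/\xi\lesssim5$, extends under dilution to all $D/\xi\ll\phi^{-1/6}$. The proof uses no effective medium or critical path approximation and no assumption on critical exponents. The standard critical path law for the lattice shows that the exponent $1/6$ cannot be raised beyond $1/3$.

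## I. Introduction

When conducting particles are dispersed in an insulator, electrons can tunnel between any two of them, and the composite becomes a resistor network with exponentially varying conductances. If the particles sit on a lattice, their distances are quantized and the conductivity can fall in steps as the volume fraction $\phi$ is reduced. If they form a fluid, it falls smoothly, as in hopping conduction [1,2].

Ambrosetti, Balberg and Grimaldi [3] described both behaviors within the global tunneling network (GTN) model. From effective medium and Monte Carlo calculations they found that the lattice and the fluid conduct almost equally well when $D/\xi\lesssim5$. They also noted that the two effective medium solutions share the same leading exponent at low density. The staircase was later studied in theory and experiment [4,5], and the approach of lattice thresholds to their continuum limit was studied numerically [6].

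The closest rigorous work is that of Faggionato [7]. She determined the leading exponent of the conductivity for Poisson networks with energy disorder, and showed that the relevant sites of more general point processes have a Poisson limit.

Equality of leading exponents leaves the ratio of two conductivities undetermined. Indeed, moving each particle to the nearest lattice site changes the conductances by factors $e^{O(D/\xi)}$, however dilute the system is. Here we show that these changes cancel, so that the ratio tends to one. To our knowledge this has not been established before.

We borrow several tools: coarse graining into good and bad blocks [8], the enhancement argument of Aizenman and Grimmett [9,10], the comparison of Gibbs and Poisson processes behind Stein's method [11], and the smoothing used to count lattice points in convex bodies [12]. The main new ingredient is a bound on the Fourier transform of the conductance gained by adding one particle. It holds uniformly in the tunneling length.

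Section II defines the models and states the result. Section III reduces the GTN to a finite-range network, and Sec. IV studies the addition of one particle. Section V completes the proof and discusses its sharpness. Section VI gives the conclusions.

## II. Model and main result

Particles at distance $r$ are joined by the conductance

$$g(r)=g_0\exp[-2(r-D)/\xi].\tag{1}$$

A configuration $\omega$ in a cube of side $L$ is repeated periodically. A unit field is imposed by requiring the potential $V$ to increase by $L$ over one period in the first direction and to be periodic in the other two. The dissipation is

$$F(\omega)=\min_V\sum_{\{i,j\}}g(r_{ij})(V_i-V_j)^2,\tag{2}$$

where each bond is counted once per period. It increases when particles are added or conductances are raised. The conductivity is

$$\sigma=\limsup_{L\to\infty}\langle F\rangle/L^3.\tag{3}$$

The upper limit spares us a discussion of convergence. The proof works equally with the lower limit.

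### A. Lattice and continuum models

We consider three ensembles of density $\rho=6\phi/\pi D^3$:

- a cubic lattice of spacing $D$ whose sites are occupied independently with probability $p=6\phi/\pi$, with conductivity $\sigma_{\rm latt}$;
- the grand canonical fluid of hard spheres of diameter $D$, with conductivity $\sigma_{\rm cont}$;
- uncorrelated (Poisson) points, with conductivity $\sigma_0$.

In the first two, $L$ is a multiple of $D$. Let $\ell=\rho^{-1/3}$.

**Theorem.** *There are absolute constants $\phi_0,c,C>0$ such that, for $\phi\le\phi_0$ and $\xi\le\ell$,*

$$\left|\ln\frac{\sigma_{\rm latt}}{\sigma_0}\right|\le C\frac D\xi\,\phi^{1/6}+Ce^{-c\ell/\xi},\tag{4}$$

$$\left|\ln\frac{\sigma_{\rm cont}}{\sigma_0}\right|\le C\frac D\xi\,\phi^{2/3}+Ce^{-c\ell/\xi}.\tag{5}$$

*In particular, $\sigma_{\rm latt}/\sigma_{\rm cont}\to1$ as $\phi\to0$ at every fixed $D/\xi$.*

For $D\ge\xi$ the exponential terms are absorbed by the others. The deviation introduced in Ref. [3] then obeys

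$$\Delta=\left|\log_{10}\frac{\sigma_{\rm latt}}{\sigma_{\rm cont}}\right|\le C\frac D\xi\,\phi^{1/6}.\tag{6}$$

From now on we measure lengths in units of $\ell$ and drop the common factor $g_0e^{2D/\xi}$. Thus $g(r)=e^{-\beta r}$ with $\beta=2\ell/\xi$, and the diameter is $a=(6\phi/\pi)^{1/3}$, which we take small. Constants $c,C$ may change from line to line but never depend on $a$, $\beta$ or $L$. The symbol $o(1)$ refers to $L\to\infty$ at fixed $a$ and $\beta$.

### B. Admissible ensembles

The conditional intensity $\lambda$ of an ensemble is defined by the Georgii-Nguyen-Zessin identity [11]: for all $H\ge0$,

$$\Big\langle\sum_{x\in\omega}H(x,\omega\setminus x)\Big\rangle=\int dx\,\langle\lambda(x,\omega)H(x,\omega)\rangle.\tag{7}$$

We call an ensemble *admissible* if

$$\tfrac12m(x)\,\mathbf 1[\operatorname{dist}(x,\omega)>a]\le\lambda(x,\omega)\le2m(x)\tag{8}$$

for some bounded $m\ge0$ with mean one and period $a$ along each axis. All estimates below are uniform over such ensembles. We write $m(A)=\int_Am$, and $N(A)$ for the number of particles in $A$. Every ball of radius $a$ has $m$-mass at most $8a^3$.

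Two consequences will be used repeatedly.

(i) Given the particles outside $A$, the $\nu$th factorial moment of $N(A)$ is at most $[2m(A)]^\nu$. This follows by iterating Eq. (7).

(ii) Given the particles outside a cube $A$ of side $s>4a$, the cube is empty with probability at most $C/s^3$. Indeed, let $A^\circ$ be the concentric cube of half the side. By Eqs. (7) and (8), the probability that $A$ holds exactly one particle is at least $m(A^\circ)/2$ times the probability that it is empty.

## III. Reduction to a finite-range network

Let $F_K$ be the dissipation after all bonds with $r\ge K$ are removed. Let $F_*$ be the dissipation when, in addition, all bonds with $r\le r_1$ have infinite conductance. We cap $F_*$ at $L^{10}$, because a shorted cluster may wrap around the sample.

**Lemma 1.** *There are constants $K>r_1>0$ such that, for every admissible ensemble and every $\beta\ge1$,*

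$$\langle F_K\rangle-o(1)\le\langle F\rangle,\ \langle F_*\rangle\le(1+Ce^{-c\beta})\langle F_K\rangle+o(1).\tag{9}$$

*Moreover, $\langle F_K\rangle\ge ce^{-C\beta}L^3$ for large $L$.*

The lower bounds in Eq. (9) follow from monotonicity. For the upper bounds we must show that the dissipation does not concentrate near rare voids or dense regions.

### A. Good and bad blocks

Tile the sample with blocks of side $K$, enlarged by a factor $1+O(1/L)$ to fit. Divide each block into $10^3$ cubic cells. Blocks are adjacent if they touch, even at a corner, and $|b-b'|$ denotes their distance in this adjacency graph.

A block is *good* if each of its cells holds between $1$ and $n_0$ particles. By (i) and (ii) we can fix $K$, and then $n_0$, so that a block is bad with probability at most $q=10^{-5}$, whatever the configuration outside it. Successive conditioning gives

$$P(\text{all blocks of }U\text{ are bad}\mid\text{outside of }U)\le q^{|U|}.\tag{10}$$

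At most $(26e)^n<71^n$ connected sets of $n$ blocks contain a given block.

Call a configuration *regular* if it has at most $L^4$ particles and all its bad clusters have diameter at most $\sqrt L$. The probability of the opposite event decays faster than any power of $L$. Since $F\le CN^2$, with $N$ the total particle number, and $F_*\le L^{10}$, irregular configurations contribute $o(1)$ to the averages below.

Fix $r_1=K/(10^6n_0)$. A chain of steps of length at most $2r_1$ cannot advance by $K/4$ within good blocks, since it would need more particles than 27 good blocks hold. Hence a cluster formed by such steps either has diameter at most $K/4$, or lies within one bad cluster and the blocks adjacent to it.

In a regular configuration, shorted clusters therefore have diameter $O(\sqrt L)$. Setting $V$ on each of them equal to the first coordinate of one of its particles gives a dissipation $O(L^9)$. The cap is thus inactive, and it remains so under the local modifications of Sec. IV.

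For a finite connected set of blocks $U$, the *hull* $\hat U$ is $U$ together with the finite components of its complement. The *shell* $\partial U$ consists of the blocks outside $\hat U$ that are adjacent to $U$. The shell is connected. This is Lemma 2 of Ref. [13] for the 26-neighbor lattice, whose cycles are generated by cycles inside unit cubes.

If $U$ is a bad cluster, its shell is good. Hulls of distinct bad clusters are either nested, or disjoint and nonadjacent. Indeed, if neither cluster lies in the hull of the other, the connected set $\hat U_1\cup\partial U_1$ avoids $U_2$ and hence $\hat U_2$. We call the maximal hulls *holes*.

Particles in touching cells are closer than $K/2$. In a connected set $T$ of good blocks, any two particles are therefore joined by a path of resistance at most $R_T=C|T|e^{\beta K/2}$. For any potential $V$, writing osc for maximum minus minimum,

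$$(\operatorname{osc}_TV)^2\le R_T\times(\text{dissipation of }V\text{ in bonds inside }T).\tag{11}$$

### B. Dissipation near bad clusters

In the network defining $F_K$, let $e_b$ be the dissipation in the bonds with an end in block $b$. Write $e(T)=\sum_{b\in T}e_b$. Then $F_K\le\sum_be_b\le2F_K$.

Put $X_b=|U|+N(U)$ if $b$ belongs to the bad cluster $U$, and $X_b=0$ if $b$ is good. Define

$$W_b=2+\max\{X_{b'}:X_{b'}\ge|b-b'|\}.\tag{12}$$

Every block $b'$ has $X_{b'}\le W_b+|b-b'|$. Hence at most $C(W_b+n)^4$ particles lie within $n$ blocks of $b$. We claim that, for all $\nu$ and all $\epsilon>0$,

$$\sum_b\langle W_b^\nu e_b\rangle_{\rm reg}\le C_{\nu,\epsilon}\,e^{\epsilon\beta}\langle F_K\rangle,\tag{13}$$

where the average is restricted to regular configurations.

To prove this, let $U$ be connected, of diameter at most $\sqrt L$, with a good shell. Let $\omega$ and $\omega'$ agree outside $U$, with optimal potentials $V$ and $V'$. Let $E^\circ$ be the dissipation of the network with $\hat U$ removed, and $V^\circ$ its optimal potential. Since $V-V^\circ$ is periodic,

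$$\Gamma(\omega):=F_K(\omega)-E^\circ(V^\circ)=E^\circ(V-V^\circ)+(\text{dissipation in bonds touching }\hat U).$$

Applying $(u+v)^2\le2u^2+2v^2$ twice gives

$$e_b(\omega)\le4e_b(\omega')+2\Gamma(\omega)+4\Gamma(\omega').\tag{14}$$

Put $Y=|U|+N(U)+N'(U)$, where primes refer to $\omega'$. Extend $V^\circ$ to $\hat U$ by one of its values on the shell. Only the bonds between $U$ and the shell then add to the dissipation, so

$$\Gamma(\omega)+\Gamma(\omega')\le CY^2(\operatorname{osc}_{\partial U}V^\circ)^2.$$

Let $w=V'-V^\circ$, and let $J_i$ be the current flowing in $\omega'$ from $U$ into the shell particle $i$. Kirchhoff's law gives $\sum J_i=0$ and

$$E^\circ(w)=\sum_iJ_iw_i\le(\operatorname{osc}_{\partial U}w)\sum_i|J_i|.$$

By Eq. (11), $\operatorname{osc}_{\partial U}w\le R_{\partial U}\sum|J_i|$. Since $g\le1$, we also have $(\sum|J_i|)^2\le CY^2e'(\partial U)$. Applying Eq. (11) to $V'$ as well, we obtain $(\operatorname{osc}_{\partial U}V^\circ)^2\le CY^4e^{\beta K}e'(\partial U)$. Therefore

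$$e_b(\omega)\le4e_b(\omega')+CY^6e^{\beta K}e'(\partial U).\tag{15}$$

Now draw $\omega'$ independently of $\omega$ from the conditional law given the outside of $U$. By (i), $N'(U)\le C|U|$ with conditional probability at least $1/2$. We average Eq. (15) over this event. Then (i), Eq. (10) and the Cauchy-Schwarz inequality give

$$\big\langle(|U|+N(U))^\nu\,\mathbf 1[U\text{ is a bad cluster}]\,e_b\big\rangle\le C_\nu e^{\beta K}|U|^{\nu+6}q^{|U|/2}\langle e_b+e(\partial U)\rangle.$$

Fix an offset $v$, and sum over $b$ and over the sets $U$ containing $b+v$. Each shape of $U$ contributes $C|U|\langle F_K\rangle$ through the last factor. The sum over shapes converges because $71\sqrt q<1$. Hence

$$\sum_b\langle X_{b+v}^\nu e_b\rangle_{\rm reg}\le C_\nu e^{\beta K}\langle F_K\rangle\tag{16}$$

uniformly in $v$. Since

$$W_b^\nu\le C_\nu\Big[1+\sum_v(1+|v|)^{-4}X_{b+v}^{\nu+4}\Big],$$

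Eq. (13) holds with $K$ in place of $\epsilon$. Apply this with $n\nu$ in place of $\nu$, and use Hölder's inequality with the weights $e_b$. This replaces $K$ by $K/n$ and proves the claim.

### C. Long and short bonds

Let $\omega$ be regular and let $V$ be optimal for $F_K$. Inside each hole, clip $V$ to the range of its values on the shell. This does not raise the dissipation, so $V$ remains optimal.

*Long bonds.* If $b$ lies in a hole, let $T_b$ be the shell of that hole. Otherwise let $T_b$ consist of $b$ and its neighbors outside the holes. The range of $V$ on $T_b$ contains all values of $V$ in $b$, and the ranges belonging to adjacent blocks overlap. Let $o_b$ be the length of this range.

Every $b'\in T_b$ satisfies $|T_b|\le27W_{b'}$ and $|b-b'|\le W_{b'}$. By Eq. (11),

$$o_b^2\le Ce^{\beta K/2}\sum_{b'\in T_b}W_{b'}e_{b'}.\tag{17}$$

Suppose the ends of a removed bond are joined by a shortest path of $n$ blocks. Then $(V_i-V_j)^2\le n\sum_{\rm path}o_b^2$ and $r_{ij}\ge K\max(1,n-2)$. A given $e_{b'}$ appears only for bonds with both ends within $n+W_{b'}$ blocks of $b'$, and at most $n$ times for each. Using $V$ as a trial potential for $F$, we find

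$$\begin{aligned}F-F_K&\le Ce^{\beta K/2}\sum_bW_be_b\sum_{n\ge1}n^2(n+W_b)^8e^{-\beta K\max(1,n-2)}\\&\le Ce^{-\beta K/2}\sum_bW_b^9e_b.\end{aligned}\tag{18}$$

*Short bonds.* Let $Z$ be a cluster formed by steps of length at most $2r_1$, and let $n_Z$ count the particles within distance $K$ of it. By Sec. III A, $n_Z\le CW_b^4$ for every block $b$ that meets $Z$.

Let $J_Z$ be the sum of the absolute currents in the bonds leaving $Z$. Current conservation on the level sets of $V$ shows that no bond inside $Z$ carries more than $J_Z$. The bonds leaving $Z$ are longer than $2r_1$, so

$$J_Z^2\le n_Z^2\,g(2r_1)\sum_{b\text{ meets }Z}e_b.$$

On each shorted cluster, replace $V$ by its value at one particle. The change $d$ is periodic and satisfies $|d|\le n_ZJ_Z/g(r_1)$ on $Z$. Since $V$ is optimal, $F_*-F_K$ is at most the dissipation of $d$ in the network defining $F_K$.

A bond with $r\le r_1$ in $Z$ contributes at most $J_Z^2/g(r_1)$ to this dissipation. Any other bond contributes at most $2g(r_1)(d_i^2+d_j^2)$. Each block $b$ meets at most $CW_b$ clusters, so

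$$F_*-F_K\le3\sum_Z\frac{n_Z^4J_Z^2}{g(r_1)}\le Ce^{-\beta r_1}\sum_bW_b^{25}e_b.\tag{19}$$

Equations (18) and (19), together with Eq. (13) for $\epsilon=r_1/2$, prove Eq. (9).

Finally, along every row of blocks parallel to the field we have $L\le2\sum o_b$. The Cauchy-Schwarz inequality and Eq. (17) give

$$cL^3\le\sum_bo_b^2\le Ce^{\beta K/2}\sum_bW_b^4e_b.$$

Averaging with Eq. (13) completes the proof of Lemma 1.

## IV. Addition of one particle

Define

$$f(x)=F_*(\omega\cup x)-F_*(\omega)\ge0.$$

Let $B_1\subset B_2\subset B_3$ be the cubes of $3^3$, $5^3$ and $7^3$ blocks centered on a block $b$. Let $\{\chi_b\}$ be a smooth partition of unity, with $\chi_b$ supported in $B_1$ and with uniformly bounded first and second derivatives.

Let $M_b$ be the increase of $F_*$ when all particles in $B_2$ are shorted together. A particle in $B_1$ has all its neighbors in $B_2$, so $f\le M_b$ on $B_1$ for regular $\omega$.

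### A. Fourier transform

**Lemma 2.** *For regular $\omega$ and $|\mathbf k|\ge1$,*

$$\left|\int dx\,\chi_b(x)f(x)e^{i\mathbf k\cdot x}\right|\le C\,\frac{N(B_2)^6M_b}{|\mathbf k|^2}.\tag{20}$$

Write $N=N(B_2)$, $M=M_b$ and $\chi=\chi_b$. Contract the shorted clusters, and eliminate all nodes that contain no particle of $B_2$ by star-mesh transformations. This leaves at most $N^2$ resistors with conductances $\kappa_e>0$. Let $Q$ be their dissipation form and $V$ the optimal potential of $\omega$. Then $M=Q(V)$ and

$$f(x)=\min_{y,y_0}\Big[Q(y-V)+\sum_{j=1}^Ng_j(y_j-y_0)^2\Big].\tag{21}$$

Here $y_0$ is the potential of the new particle, $g_j=G(r_j)$ with $r_j=|x-x_j|$, and $G$ is the shorted and truncated conductance profile.

It suffices to prove Eq. (20) for smooth, positive, nonincreasing $G$ that are constant near zero, with $C$ independent of $G$. The actual profile then follows by dominated convergence, since $f$ is continuous in the conductances and bounded by $M$.

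Let $\mathcal A$ be the bilinear form of the network made of $Q$ and the new bonds. The minimizer in Eq. (21) satisfies $\mathcal A(y,t)=Q(V,t)$ for all $t$. The dissipation in the new bond $j$ is

$$\Phi_j=\frac{\partial f}{\partial\ln g_j}=g_j(y_j-y_0)^2\le M.$$

Choose for $t$ the potential produced by a unit current from $j$ to the new particle, so that $\mathcal A(t,u)=u_j-u_0$ for all $u$. Then $y_j-y_0=Q(V,t)$, and hence $\Phi_j\le Mg_jQ(t)$. In this auxiliary problem no current exceeds $1$ and no voltage exceeds $1/g_j$. Therefore

$$\Phi_j\le M\sum_e\min(g_j/\kappa_e,\ \kappa_e/g_j).\tag{22}$$

Differentiating the equation for $y$ gives, for $i\ne j$,

$$\frac{\partial(y_j-y_0)}{\partial\ln g_i}=-g_i(y_i-y_0)(t_i-t_0).$$

Since $g_i(t_i-t_0)^2\le\mathcal A(t,t)\le1/g_j$, it follows that $|\partial\Phi_j/\partial\ln g_i|\le2\sqrt{\Phi_i\Phi_j}$.

Put $\psi=\ln G$ and $\Theta(r)=\sum_e\exp[-|\psi(r)-\ln\kappa_e|/2]$. Equation (22) gives $\Phi_j\le M\Theta(r_j)^2$, and we also know that $\Phi_j\le M$. Since $\psi$ is monotone, we obtain

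$$\Phi_j\le M\Theta(r_j),\qquad\left|\frac{\partial\Phi_j}{\partial\ln g_i}\right|\le2M\Theta(r_i)\Theta(r_j),\qquad\int dr\,\Theta|\psi'|\le4N^2.\tag{23}$$

The last bound is the reason why the steepness of $G$ drops out.

Let $\partial$ be the derivative along $\mathbf k$. One integration by parts writes the integral in Eq. (20) as $(i/|\mathbf k|)(T_0+\sum_jT_j)$, where

$$T_0=\int dx\,f\,\partial\chi\,e^{i\mathbf k\cdot x},\qquad T_j=\int dx\,\chi\,\Phi_j\,\psi'(r_j)\,(\partial r_j)\,e^{i\mathbf k\cdot x}.$$

A second integration by parts and Eq. (23) give $|T_0|\le CN^3M/|\mathbf k|$.

For $T_j$, use spherical coordinates centered at $x_j$ with polar axis $\mathbf k$. Let $u=\partial r_j$ be the cosine of the polar angle. At fixed radius $r$ and azimuth we must estimate

$$\int_{-1}^1du\;u\chi\Phi_j\,e^{i|\mathbf k|ru}.$$

Along this meridian $g_j$ is constant, and each other distance $r_i$ has at most two intervals of monotonicity. By Eq. (23), both the maximum and the total variation of $u\chi\Phi_j$ are at most $CN^3M\Theta(r)$. Integration by parts in $u$ thus bounds the last integral by $CN^3M\Theta(r)/(|\mathbf k|r)$.

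Only $r\le CK$ contributes, so

$$|T_j|\le\frac{CN^3M}{|\mathbf k|}\int_0^{CK}dr\,r\,\Theta|\psi'|\le\frac{CN^5M}{|\mathbf k|}.$$

Summing over $j$ proves Lemma 2.

### B. Shorting a region

We next compare $M_b$ with the response of $\langle F_*\rangle$ to a change of density,

$$I=\int dx\,m(x)\langle f(x)\rangle.$$

**Lemma 3.** *For every admissible ensemble there are variables $S_b\ge0$, depending only on the particles outside $B_2$ and on independent auxiliary randomness, such that $M_b\le S_b$ for regular $\omega$ and*

$$\sum_b\langle S_b\rangle\le CI.\tag{24}$$

Divide $B_3$ into a fixed number $n$ of cubic boxes of side at most $r_1/3$. Let $\omega^{(0)}$ be $\omega$ with $B_2$ emptied. Visit the boxes in turn. If box $A_j$ is empty, add a particle with density proportional to $m$ in its central half-size cube $A_j^\circ$. Call the successive configurations $\omega^{(j)}$, and set

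$$S_b=F_*(\omega^{(n)})-F_*(\omega^{(0)}).$$

In $\omega^{(n)}$ all particles of $B_3$ belong to one shorted cluster. Putting back the particles of $B_2$ changes nothing, because all their bonds end in $B_3$. Monotonicity then gives $M_b\le S_b$.

For any $H\ge0$, iterating Eq. (7) with $\lambda\le2m$ gives

$$\langle H(\omega^{(0)})\rangle\le e^{2m(B_2)}\langle H(\omega)\rangle.$$

Consider next one filling step applied to $\omega$. If $A_j$ is empty, then $\lambda\ge m/2$ on $A_j^\circ$, because $a$ is small. By Eq. (7), the step multiplies the average of any $H\ge0$ by at most $1+2/m(A_j^\circ)\le C$.

By induction, the law of every $\omega^{(j)}$ is at most a constant times the law of $\omega$. Hence

$$\langle F_*(\omega^{(j)})-F_*(\omega^{(j-1)})\rangle\le C\int_{A_j}dx\,m\,\langle f\rangle.$$

Summing over $j$ and $b$ proves Lemma 3.

## V. Percolation-to-hopping crossover

We now remove first the hard core and then the lattice. In each case the effect on $\langle F_*\rangle$ is compensated by a small change of density.

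### A. Removal of the hard core

Let $\zeta$ be a hard-core fluid of diameter at most $a$ and activity $zm(x)$, with $1\le z\le1+Ca^3$. Its conditional intensity is $zm(x)$, except where $x$ is blocked by a particle, where it vanishes.

The continuum model has this form with $m=1$. The condition on $z$ holds because the mean density lies between $z(1-8za^3)$ and $z$.

For $0\le s\le1$, form $\omega_s$ by keeping each particle of $\zeta$ with probability $s$ and adding independent Poisson points of intensity $(1-s)z'm$, where $3/4\le z'\le z$. Equation (7) gives

$$\lambda(x,\omega_s)=m(x)\big[(1-s)z'+sz\,P(x\text{ is not blocked by }\zeta\mid\omega_s)\big].$$

If no particle of $\omega_s$ lies within $a$ of $x$, only a discarded particle can block $x$. By Eq. (7), the conditional mean number of discarded particles within $a$ of $x$ is at most $8za^3$. Thus $\omega_s$ is admissible.

Differentiating in $s$ and using Eq. (7) again, we get

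$$\frac{d\langle F_*(\omega_s)\rangle}{ds}=(z-z')I-z\int dx\,m(x)\big\langle\mathbf 1[x\text{ is blocked}]\,f(x)\big\rangle.\tag{25}$$

The last integral is at most $8a^3\sum_b\langle N_\zeta(B_2)S_b\rangle+o(1)$. Adding a particle to $\zeta$ in $B_2$ does not change $S_b$. Hence Eq. (7) gives $\langle N_\zeta(B_2)S_b\rangle\le C\langle S_b\rangle$, and Lemma 3 bounds the integral by $Ca^3I+o(1)$.

The derivative in Eq. (25) is therefore nonpositive for $z'=z$, and at least $-o(1)$ for $z'=z(1-Ca^3)$. Up to $o(1)$, the value of $\langle F_*(\zeta)\rangle$ lies between the values for Poisson ensembles of intensities $z(1-Ca^3)m$ and $zm$.

### B. Removal of the lattice

Displace each particle of the lattice model independently and uniformly within a ball of radius $h/2$, where $h=a^{3/2}$. Every conductance, and hence $F$, changes by a factor between $e^{-\beta h}$ and $e^{\beta h}$.

The displaced ensemble is exactly a hard-core fluid of diameter $a/2$, since the hard core only forbids two particles from the same site. Its activity is $zm$, where $z=1/(1-a^3)$ and $m$ is $a^3$ times the sum of the uniform probability densities on the balls. Section V A therefore applies to it.

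The Fourier coefficients of $m$ are supported on $(2\pi/a)\mathbb Z^3$ and satisfy $|\hat m(\mathbf k)|\le C(1+h|\mathbf k|)^{-2}$. Consequently

$$\sum_{\mathbf k\ne0}\frac{|\hat m(\mathbf k)|}{|\mathbf k|^2}\le C\frac{a^3}{h}.$$

Consider the Poisson ensembles of intensity $z(t)m_t$, with $m_t=1+t(m-1)$ for $0\le t\le1$ and $z(t)$ close to one. They are admissible with respect to $m_t$, and

$$\frac{d\langle F_*\rangle}{dt}=\dot z\,I+z\int dx\,(m-1)\langle f\rangle,\qquad I=\int dx\,m_t\langle f\rangle.$$

We insert the partition of unity and expand $m-1$ in its Fourier series. Lemma 2, property (i) and Lemma 3 then give

$$\left|\int dx\,(m-1)\langle f\rangle\right|\le C\frac{a^3}{h}\sum_b\langle N(B_2)^6S_b\rangle+o(1)\le\varepsilon I+o(1),\tag{26}$$

with $\varepsilon=Ca^3/h=Ca^{3/2}$.

Choosing $\dot z/z=\pm\varepsilon$ makes $\langle F_*\rangle$ monotone in $t$, up to $o(1)$. Thus the value of $\langle F_*\rangle$ at intensity $zm$ lies, up to $o(1)$, between its values at the uniform intensities $ze^{-\varepsilon}$ and $ze^{\varepsilon}$.

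### C. Comparison of the conductivities

Let $\sigma_P(z,\beta)$ be the conductivity of uniform Poisson points of density $z$, so that $\sigma_0=\sigma_P(1,\beta)$. Rescaling lengths gives

$$\sigma_P(z,\beta)=z^{1/3}\sigma_P(1,\beta z^{-1/3}).$$

The same rescaling, with monotonicity in $z$ and $\beta$, shows that restricting $L$ to multiples of $a$ costs only an arbitrarily small change of $z$.

Changing $\beta$ to $\beta'$ changes $F_K$ by a factor of at most $e^{K|\beta-\beta'|}$. By Lemma 1, for $\beta\ge2$ and $1/2\le z\le2$,

$$\left|\ln\frac{\sigma_P(z,\beta)}{\sigma_0}\right|\le C\beta|z-1|+Ce^{-c\beta}.\tag{27}$$

Lemma 1 also lets us exchange $F$ and $F_*$ at both ends of the interpolations. Sections V A and V B and Eq. (27) now yield

$$\left|\ln\frac{\sigma_{\rm cont}}{\sigma_0}\right|\le C\beta a^3+Ce^{-c\beta},\qquad\left|\ln\frac{\sigma_{\rm latt}}{\sigma_0}\right|\le C\beta\Big(h+\frac{a^3}h\Big)+Ce^{-c\beta}.$$

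Since $\beta a=2D/\xi$, $h=a^{3/2}$ and $a\propto\phi^{1/3}$, these are Eqs. (5) and (4). This proves the theorem.

### D. Persistence of the staircase

We finally ask how far Eq. (6) could be improved. Here, and only here, we take as input the standard critical path law for the lattice [1,2], which rests on the sharpness of the percolation transition [14,15].

Let $R(p)$ be the smallest lattice distance at which the occupied sites percolate. The law states that $-\beta^{-1}\ln\sigma_{\rm latt}\to R(p)$ as $\beta\to\infty$, for every $p$ other than the countably many thresholds.

By Eq. (4), all limit points of $-\beta^{-1}\ln\sigma_0$ lie within $Ca^{3/2}$ of $R(p)$. In our units $\sigma_0$ does not depend on $a$, so letting $a\to0$ shows that there is a single limit $r_c$. It is positive, because percolation requires at least one neighbor on average. By Eq. (5), the limit points for hard spheres lie within $Ca^3$ of $r_c$.

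On the other hand, $R(p)/a$ is the square root of an integer. Near $r_c/a$, consecutive square roots are spaced by an amount of order $a$. Every interval $[\phi,2\phi]$ with small $\phi$ therefore contains volume fractions for which $|R(p)-r_c|\ge ca^2$. For these,

$$\Delta\ge c\,\frac D\xi\,\phi^{1/3}\qquad\text{for all sufficiently large }D/\xi.\tag{28}$$

Thus the linear dependence on $D/\xi$ in Eq. (6) is correct, and the exponent $1/6$ cannot be replaced by any number larger than $1/3$.

## VI. Discussion and conclusions

The two extreme microstructures of Ref. [3] have asymptotically equal conductivities whenever $\phi\to0$ with $1\le D/\xi\ll\phi^{-1/6}$. This goes beyond agreement of the hopping exponents. Whatever the prefactor of the hopping law may be, it is the same for the lattice, the hard-sphere fluid and uncorrelated points.

The crossover value of $D/\xi$ therefore depends on concentration and diverges under dilution. This is compatible with the estimate $D/\xi\simeq5$ of Ref. [3], which was obtained over a range of $\phi$ that includes the first lattice thresholds.

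The result has two limitations. First, the constants supplied by the proof are extremely large and $\phi_0$ is extremely small. The theorem gives asymptotic laws, not a numerical crossover value for dense composites.

Second, a gap remains between the exponents $1/6$ and $1/3$. The spacing of the lattice shells suggests that the true crossover occurs at $D/\xi\sim\phi^{-1/3}$, but we have not proved this. Our exponent corresponds to the classical error $O(R^{3/2})$ for the number of lattice points in a ball of radius $R$ [12], while $1/3$ corresponds to the conjectured error $R^{1+o(1)}$. Closing the gap may thus require progress on lattice point counting.
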